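\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Area}{Area}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Lawson's genus two minimal surface and a Fuchsian system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of S.~Heller's theorem that the Lawson surface of genus $2$ has a global meromorphic DPW potential which is explicit up to two even functions of the spectral parameter. We show that, up to an explicit diagonal gauge, this potential is a Fuchsian system on the quotient of the surface by $\Z_6$. We obtain the system from one Cauchy integral equation and read off the potential from its four residues.
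\end{abstract}

\maketitle

\section{Introduction}

Minimal and constant mean curvature tori in space forms can be described by algebraic data, by the work of Pinkall and Sterling \cite{PS}, Hitchin \cite{Hi} and Bobenko \cite{B}. In higher genus the basic test case is Lawson's minimal surface $M\subset S^3$ of genus $2$ \cite{L}. The method of Dorfmeister, Pedit and Wu \cite{DPW} recovers such a surface from a family of meromorphic connections, its DPW potential. Heller \cite{He2} proved that $M$ has a global potential, and found it up to two functions of the spectral parameter $\zeta$. This potential is the starting point of the experiments in \cite{HS}. The purpose of this note is a simpler proof of his result, which is Theorem \ref{main} below.

The original proof takes place on $M$. The gauge is built order by order in $\zeta$ from four $\bar\partial$-equations with prescribed poles. They are solved by Serre duality, and convergence comes from Sobolev estimates. The determinant is then corrected, and the possible poles and symmetries of each entry of the potential are listed. Finally, two relations between the coefficients are found by gauging away apparent singularities.

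Later, Manca \cite{M} treated further symmetric surfaces on their quotient spheres. Fuchsian potentials, in other normal forms, were constructed by Bobenko, Heller and Schmitt \cite{BHS} and by L.~and S.~Heller \cite{HH1}. The argument of \cite{HH1} uses the moduli space of Fuchsian systems and a deformation of the Plateau solution. The work closest to ours is \cite{BHS}, and the plan of normalizing first at the branch points and then on the whole quotient is already there. It leads to a family of holomorphic bundles on the sphere, whose type at $\zeta=0$ has to be found by a separate argument; see also \cite[Section 2.5]{HH2}.

What we add is a choice of frame. Let $z$ be the coordinate on $M/\Z_3$ with branch values $\pm1,\pm i$. We trivialize the spin bundle by a square root of
\[
\theta=\frac{dz}{z(z^2-1)},
\]
deliberately treating $\pm1$ and $\pm i$ differently. This has two effects on the sphere with coordinate $w=z^2$. First, the gauge is given by one integral equation whose operator has square zero at $\zeta=0$, so that no vanishing theorem or classification of bundles is needed. Second, Heller's potential becomes a Fuchsian system with four poles. Its shape says that two of the residues are triangular, and its two relations say that the other two have eigenvalues $\pm\frac14$. No apparent singularities have to be analyzed.

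In the second and third section we fix notation and derive the few facts about $M$ which we need. In the fourth section we move the associated family to the $w$-sphere. There we use a cut-off version of Wu's idea \cite{Wu} of obtaining a local potential by setting the antiholomorphic coordinate to zero. The last section contains the theorem and its proof. No result of \cite{He2} is assumed.

\section{Minimal surfaces in $S^3$}

We use the standard gauge theoretic setting of \cite{Hi,B}, in the notation of \cite{He1}. Let $M$ be an oriented minimal surface in $S^3$, and let $(V,\nabla)$ be the restriction of the spinor bundle of $S^3$. Clifford multiplication by tangent vectors defines the nilpotent Higgs field $\Phi$, and the associated connections
\[
\nabla^\zeta=\nabla+\zeta^{-1}\Phi-\zeta\Phi^*,\qquad\zeta\in\C^*,
\]
are flat. There is an orthogonal splitting $V=S^{-1}\oplus S$ with $S^{-1}=\ker\Phi$ and $S^2=K$. We write $\bar\partial^{spin}$ for the direct sum holomorphic structure. In a holomorphic chart $x$ let $4e^{2u}|dx|^2$ be the metric and $-\frac i2Q=q\,dx^2$, where $Q\in H^0(K^2)$ is the Hopf field. In the frame $(dx^{-1/2},dx^{1/2})$ the connection form of $\nabla^\zeta$ is
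\begin{equation}\label{lax}
U\,dx-W\,d\bar x,\qquad
U=\mat{u_x&\zeta^{-1}\\ q&-u_x},\quad
W=\mat{0&e^{-2u}\bar q\\ \zeta e^{2u}&0}.
\end{equation}
Minimal surfaces are real analytic, and hence so is $u$.

Gauges act on connection forms by $\omega\cdot g=g^{-1}\omega g+g^{-1}dg$. We call $g$ \emph{positive} if it is holomorphic in $\zeta$ near $0$, has determinant $1$, and is upper triangular with diagonal entries $1$ at $\zeta=0$. Positive gauges form a group.

\section{Lawson's genus $2$ surface}

\subsection{Construction and symmetries}
Consider the ten points
\[
Q_k=(e^{\pi i(k-1)/3},0),\quad k=1,\dots,6,\qquad P_j=(0,i^{j-1}),\quad j=1,\dots,4,
\]
of $S^3\subset\C^2$. The Lawson surface $M$ arises from the Plateau solution for the geodesic quadrilateral $P_1Q_1P_2Q_2$ by repeated reflection across the edges. It is closed, embedded, of genus $2$, and contains the great circle through any $P_j$ and $Q_k$ \cite{L}. The reflections $(\bar v_1,\bar v_2)$ and $(e^{2\pi i/3}\bar v_1,\bar v_2)$ across $P_1Q_1$ and $P_1Q_2$ preserve $M$. So does the symmetry $(v_1,i\bar v_2)$ of the quadrilateral, as the Plateau solution is unique \cite{KW}. By composition we get the symmetries
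\[
\varphi(v_1,v_2)=(e^{2\pi i/3}v_1,v_2),\qquad \tau(v_1,v_2)=(\bar v_1,iv_2).
\]
The great circles show that $T_{P_j}M=\C\oplus0$ and $T_{Q_k}M=0\oplus\C$. Thus $\varphi$ rotates $T_{P_j}M$ and keeps the normal, while $\tau$ rotates $T_{Q_1}M$ by a right angle and reverses the normal. Both are therefore holomorphic isometries of $M$, and $\varphi^*Q=Q$. Since the edge reflections reverse the orientation of $M$, we may assume that the angle is $+\frac\pi2$. The involution $\tau^2$ fixes $Q_1,\dots,Q_6$, so these are the Weierstrass points.

\subsection{The holomorphic data}
The next facts were found in \cite{He2}. In the proof, a norm argument replaces the inspection of all sixteen spin structures.

\begin{Pro}\label{data}
The quotient by $\varphi$ is a map $z\colon M\to\CP^1$ with $z\circ\tau=iz$ and $z(P_j)=i^{j-1}$. It is branched exactly at the $P_j$, and has zeros $Q_1,Q_3,Q_5$ and poles $Q_2,Q_4,Q_6$. Moreover
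\[
-\tfrac i2Q=\frac{r\,dz^2}{z^4-1}
\]
for a constant $r\neq0$, and $S$ has a meromorphic section $t$ with $t^2=dz$.
\end{Pro}

\begin{proof}
As $\varphi$ has order $3$ and fixes the four $P_j$, the Riemann--Hurwitz formula shows that the quotient is a sphere and that there is no other branching. Since $\tau\varphi\tau^{-1}=\varphi^{-1}$, the map $\tau$ descends. It fixes $Q_1$ and $Q_4$, so the normalization $z(Q_1)=0$, $z(Q_4)=\infty$, $z(P_1)=1$ gives $z\circ\tau=iz$. The invariant differential $Q\neq0$ descends with at most simple poles at the four branch values, which determines it up to a factor.

The divisor of $dz$ is $2D$, where $D=P_1+\dots+P_4-Q_2-Q_4-Q_6$. So $L=S\otimes\mathcal O(-D)$ has trivial square. The rotation $\varphi$ lifts to the spinor bundle of $S^3$, preserving $\nabla$ and $\Phi$. Hence $\varphi^*S\cong S$, and
\[
L\cong L^3\cong L\otimes\varphi^*L\otimes(\varphi^2)^*L.
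\]
The last bundle is given by the pull-back of a divisor of degree $0$ on $\CP^1$, so it is trivial. Thus $S$ has a section with divisor $D$, and a multiple of it squares to $dz$.
\end{proof}

Let $s$ be the section of $S^{-1}$ dual to $t$. Then $(s,t)$ is a frame of $V$ on the complement $M^0$ of the ten points.

\section{The associated family on the quotient by $\Z_6$}

We first make the family holomorphic near the ten points. This only requires an ordinary differential equation.

\begin{Lem}\label{local}
There is a positive gauge $g$, smooth on all of $M$, such that $\nabla^\zeta\cdot g$ has the connection form
\[
\omega=\mat{\alpha&\zeta^{-1}dz+\mu\\[2pt] \frac{r\,dz}{z^4-1}+\zeta\nu&-\alpha}
\]
in the frame $(s,t)$. Here $\alpha\in\Omega^{1,0}(M^0)$ and $\mu,\nu\in\Omega^1(M^0,\C)$ do not depend on $\zeta$, and
\begin{enumerate}
\item[(i)] $\alpha,\mu,\nu$ are $\varphi$-invariant, and $\tau^*(\alpha,\mu,\nu)=(\alpha,-i\mu,-i\nu)$;
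\item[(ii)] near each of the ten points $\mu=\nu=0$, and $\alpha+\frac12d\log\frac{dz}{dx}$ extends holomorphically, where $x$ is a chart at that point.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{lax} in the chart $z$, everything except (ii) holds for $\nabla^\zeta$ itself. Choose disjoint discs $|x|<\rho$ around the ten points, with $x=z$, $x=1/z$ or $x^3=z^4-1$. Let $\chi(|x|)\in[0,1]$ be smooth, equal to $0$ near $x=0$ and to $1$ near $|x|=\rho$. On each disc we replace $\bar x$ by $\chi\bar x$ in \eqref{lax}, also in $d\bar x$.

This is a positive gauge transformation. Indeed, for small $\rho$ the form \eqref{lax} is the restriction to $y=\bar x$ of a holomorphic form $\Omega=U(x,y)dx-W(x,y)dy$ on $|x|,|y|<\rho$, which is flat by the identity theorem. The solution of
\[
F_y=WF,\qquad F(x,0)=\Id
\]
is positive, because $W$ is trace free, polynomial in $\zeta$, and strictly upper triangular at $\zeta=0$. The flat form $\Omega\cdot F$ has no $dy$-part, so it does not depend on $y$. Therefore
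\[
g=F(x,\bar x)\,F(x,\chi\bar x)^{-1}
\]
gauges $\Omega|_{y=\bar x}$ to $\Omega|_{y=\chi\bar x}$. It extends by $\Id$ to $M$.

The substitution keeps the shape of the connection form. It keeps (i), since $\varphi$ and $\tau$ permute the discs and act by rotations in our charts. Near $x=0$ the new form is $U(x,0)dx$. Passing to $(s,t)$ by the gauge $\diag(z_x^{-1/2},z_x^{1/2})$ gives (ii).
\end{proof}

The function $w=z^2$ is the quotient map for the group $\Z_6$ generated by $\varphi$ and $\tau^2$. Put
\[
p=z(z^2-1),\qquad \delta=\diag(p^{1/2},p^{-1/2}),\qquad \theta=\frac{dz}{p}=\frac{dw}{2w(w-1)}.
\]
The sign of $\delta$ does not affect the flat connection form
\begin{equation}\label{eta}
\eta=\omega\cdot\delta=\mat{\alpha+\frac{dp}{2p}&\zeta^{-1}\theta+\frac\mu p\\[4pt]
\frac{r\,dw}{2(w+1)}+\zeta p\nu&-\alpha-\frac{dp}{2p}}.
\end{equation}

\begin{Pro}\label{residues}
The form $\eta$ descends to the $w$-sphere punctured at $0,1,-1,\infty$. Near the punctures it is meromorphic with simple poles. Its residue
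\begin{itemize}
\item at $1$ is upper triangular with diagonal $(\frac16,-\frac16)$;
\item at $-1$ is lower triangular with diagonal $(-\frac13,\frac13)$;
\item at $0$ and at $\infty$ has eigenvalues $\pm\frac14$.
\end{itemize}
\end{Pro}

\begin{proof}
By (i), $\tau^2$ changes the signs of $dz,\mu,\nu$ and $p$, so $\eta$ is $\Z_6$-invariant. Near the punctures $\mu=\nu=0$, and the off-diagonal poles are visible in \eqref{eta}. In particular all four residues are triangular. By (ii), the upper left entry is $-\frac12d\log(\theta/dx)$ plus a holomorphic form. Its residue on the sphere is thus $-\frac m{2n}$, where $m$ is the order of $\theta$ on $M$ and $n$ is the local degree of $w$. Over $0,1,-1,\infty$ we have $(m,n)=(-1,2)$, $(-1,3)$, $(2,3)$, $(1,2)$.
\end{proof}

\section{The DPW potential}

It remains to remove the $(0,1)$-part of $\eta$. By \eqref{eta} it is $N\,d\bar w$, where
\[
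N=\mat{0&n_1\\ \zeta n_2&0},\qquad n_1,n_2\in C_c^\infty(\C\setminus\{0,\pm1\}).
\]

\begin{Lem}\label{cauchy}
There is a positive gauge $Y$, smooth on $\CP^1$, such that
\begin{equation}\label{dbar}
Y_{\bar w}+NY=0,
\end{equation}
$Y(1)$ is upper triangular, and $Y(-1)$ is lower triangular.
\end{Lem}

\begin{proof}
On continuous matrix valued functions on $\CP^1$ consider the bounded operator
\[
(T_\zeta Y)(w)=\frac1\pi\int_\C\frac{N(w')Y(w')}{w-w'}\,d^2w'.
\]
It is affine in $\zeta$, and $\partial_{\bar w}T_\zeta Y=NY$. The second row of $T_0Y$ vanishes, and $T_0Y$ depends only on the second row of $Y$. So $T_0^2=0$, the operator $1+T_0$ is invertible, and
\[
Y=(1+T_\zeta)^{-1}\Id
\]
is a solution of \eqref{dbar} which is holomorphic in $\zeta$ near $0$. This holds in every $C^k$-norm, as the Cauchy integral gains a derivative in H\"older spaces \cite[Chapter I]{V}. Since $N$ is trace free, $\det Y$ is holomorphic on $\CP^1$ and equals its value $1$ at $\infty$. At $\zeta=0$ we have $Y=\Id-T_0\Id$. Thus $Y$ is positive.

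We may multiply $Y$ from the right by positive gauges which are constant in $w$. Use $Y(-1)^{-1}$ to achieve $Y(-1)=\Id$. Then use the lower unipotent matrix with entry $-Y_{21}(1)/Y_{22}(1)$.
\end{proof}

We can now prove Heller's result \cite[Theorems 13 and 14 of the 2010 preprint]{He2}.

\begin{The}\label{main}
Let $\nabla^\zeta$ be the associated family of the Lawson surface of genus $2$. There are $\epsilon>0$ and a positive gauge
\[
X_\zeta\in\Gamma(M\setminus\{Q_1,\dots,Q_6\},\End(V)),\qquad|\zeta|<\epsilon,
\]
such that $\hat\nabla^\zeta=\nabla^\zeta\cdot X_\zeta$, $0<|\zeta|<\epsilon$, is a holomorphic family of meromorphic connections on $(S^{-1}\oplus S,\bar\partial^{spin})$ with the following properties.
\begin{enumerate}
\item[(a)] In the frame $(s,t)$ its connection form is
\begin{equation}\label{xi}
\xi=\mat{-\frac43\frac{z^3}{z^4-1}+\frac Az&\zeta^{-1}+Bz^2\\[4pt]
\frac G{z^4-1}+\frac{\zeta H}{z^2(z^4-1)}&\frac43\frac{z^3}{z^4-1}-\frac Az}dz,
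\end{equation}
where $A,B,G,H$ are holomorphic functions on $|\zeta|<\epsilon$ with
\begin{equation}\label{rel}
H=A+A^2,\qquad B=-\tfrac1G\left(-\tfrac13+A+(\tfrac13-A)^2\right).
\end{equation}
\item[(b)] The functions $A,B,G,H$ are even.
\item[(c)] There is a meromorphic connection $\nabla_0$ on $S$ such that, entry by entry,
\[
\hat\nabla^\zeta=\mat{\nabla_0^*&\zeta^{-1}\\-\frac i2Q&\nabla_0}+\text{terms of higher order in }\zeta.
\]
The only possible poles of $\hat\nabla^\zeta$ are simple poles of the diagonal entries at $Q_1,\dots,Q_6$, double poles of the upper right entry at $Q_2,Q_4,Q_6$, and double poles of the lower left entry at $Q_1,Q_3,Q_5$.
\end{enumerate}
\end{The}

\begin{proof}
(a) Take $Y=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ from Lemma \ref{cauchy}. The form $\eta\cdot Y$ is flat and of type $(1,0)$, hence holomorphic away from the punctures. Near the punctures $Y$ is holomorphic. So $\eta\cdot Y$ is a Fuchsian system, and its residues are those of $\eta$ conjugated by the values of $Y$. As $Y(\pm1)$ are triangular, Proposition \ref{residues} describes these residues too. A form on $\CP^1$ with simple poles is determined by its residues in $\C$. Hence
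\begin{equation}\label{fuchs}
\eta\cdot Y=\mat{\frac{2A+1}{4w}+\frac1{6(w-1)}-\frac1{3(w+1)}&\frac{\zeta^{-1}h+Bw}{2w(w-1)}\\[5pt]
\frac{Gw+\zeta H}{2w(w+1)}&*}dw,
\end{equation}
with trace zero and with functions $A,B,G,H,h$ holomorphic for small $\zeta\neq0$.

The term $\zeta^{-1}\theta$ of $\eta$ contributes
\[
\zeta^{-1}\theta\mat{cd&d^2\\-c^2&-cd},\qquad\text{where } c=O(\zeta),\quad d=1+O(\zeta).
\]
The remaining part of $\eta\cdot Y$ is holomorphic at $\zeta=0$. There its lower left entry is $\frac{r\,dw}{2(w+1)}$, since an upper unipotent gauge does not change that entry. So the five functions are holomorphic at $0$, with $h(0)=1$ and $G(0)=r\neq0$. Multiplying $Y$ from the right by $\diag(h^{1/2},h^{-1/2})$ makes $h=1$ and keeps the properties in Lemma \ref{cauchy}. We choose $\epsilon$ so small that $G$ has no zeros.

The residues of \eqref{fuchs} at $0$ and $\infty$ are
\[
\frac12\mat{A+\frac12&-\zeta^{-1}\\ \zeta H&-A-\frac12}
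\qquad\text{and}\qquad
-\frac12\mat{A+\frac16&B\\ G&-A-\frac16}.
\]
Their eigenvalues are $\pm\frac14$, that is,
\[
(A+\tfrac12)^2-H=\tfrac14,\qquad (A+\tfrac16)^2+BG=\tfrac14.
\]
These are the relations \eqref{rel}. Now let $Z$ be the endomorphism of $V$ with matrix $\delta Y\delta^{-1}$ in the frame $(s,t)$, and put $X=gZ$. The connection form of $\nabla^\zeta\cdot X$ is $\xi=\omega\cdot Z=(\eta\cdot Y)\cdot\delta^{-1}$. The gauge $\delta^{-1}$ multiplies the upper right entry of \eqref{fuchs} by $p$, divides the lower left entry by $p$, and subtracts $\frac{dp}{2p}=\frac{dw}{4w}+\frac{dw}{2(w-1)}$ from the upper left entry. The result is \eqref{xi}.

(b) For a matrix valued function or form $E$ on $M^0$ put $E^\tau(\zeta)=C\,\tau^*E(-\zeta)\,C^{-1}$, where $C=\diag(i,1)$. Then $\xi^\tau$ is \eqref{xi} with $A,B,G,H$ evaluated at $-\zeta$. By (i) we have $\omega^\tau=\omega$, so $\xi^\tau=\omega\cdot Z^\tau$. As $\xi^\tau$ is of type $(1,0)$, the matrix
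\[
\tilde Y=\delta^{-1}Z^\tau\delta=\mat{a&\frac{w+1}{w-1}\,b\\[3pt] \frac{w-1}{w+1}\,c&d},
\qquad a,b,c,d\ \text{ evaluated at }(-w,-\zeta),
\]
solves \eqref{dbar}. Because $b(-1)=c(1)=0$, it is smooth on $\CP^1$. It is upper triangular at $1$ and lower triangular at $-1$. Hence $Y^{-1}\tilde Y$ is holomorphic on $\CP^1$, so constant, and it is diagonal. Thus $\xi^\tau$ and $\xi$ are conjugate by a constant diagonal matrix. They share the term $\zeta^{-1}dz$, so they are equal.

(c) The expansion follows from \eqref{xi} and $G(0)=r$. The off-diagonal entries of $Z$, as sections of $K^{-1}$ and $K$, are $b/\theta$ and $c\,\theta$. Over $w=-1$ the form $\theta$ has a double zero on $M$, and $b$ vanishes to order at least $3$. Over $w=1$ it has a simple pole, and $c$ vanishes to order at least $3$. So $X$ extends smoothly, with determinant $1$, to $P_1,\dots,P_4$, and $\hat\nabla^\zeta$ is a holomorphic connection there.

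At $Q_1,Q_3,Q_5$ the pair $(s,t)$ is a holomorphic frame, and \eqref{xi} displays the poles. At $Q_2,Q_4,Q_6$ we use the holomorphic frame $(zs,t/z)$. In it the upper left and upper right entries have the polar parts $(A-\frac13)\frac{dz}z$ and $B\,dz$, and the lower left entry is holomorphic.
\end{proof}

The poles in (c) do occur. We deduce this from a residue formula for the area, of the kind used in \cite{HHT}.

\begin{Pro}
We have $A(0)=-\frac1{12\pi}\Area(M)$. For small $\zeta\neq0$, all poles listed in Theorem \ref{main} have exactly the stated orders.
\end{Pro}

\begin{proof}
Let a dot denote the $\zeta$-derivative at $0$, and consider the $(1,0)$-form $\gamma=\dot X_{21}=\dot g_{21}+\dot c\,\theta$. It is smooth apart from simple poles with residue $-\dot c|_{w=0}$ at $Q_1,Q_3,Q_5$. The residue of $\eta$ at $w=0$ is $\left(\begin{smallmatrix}1/4&-1/(2\zeta)\\0&-1/4\end{smallmatrix}\right)$. Conjugating it by $Y|_{w=0}$ and comparing with \eqref{fuchs} gives $-\dot c|_{w=0}=A(0)$. By \eqref{lax} we have $X_{\bar x}=WX$, so $d\gamma=e^{2u}d\bar x\wedge dx$, which is $\frac i2$ times the area form. Stokes' theorem yields $\frac i2\Area(M)=-6\pi iA(0)$.

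Kusner \cite{Ku} proved that $\Area(M)<8\pi$. Hence $-\frac23<A(0)<0$. So none of the coefficients $A$, $A-\frac13$, $H=A(A+1)$ and $B=-\frac1G(A+\frac23)(A-\frac13)$ vanishes near $\zeta=0$.
\end{proof}

\begin{Rem}
As in \cite{He2}, the functions $A$ and $G$ are not computed in closed form, and the theorem concerns a small disc in the $\zeta$-plane. The gauge $g$ and the form $\eta$ exist for all $\zeta\in\C^*$; the restriction to small $\zeta$ first enters in Lemma \ref{cauchy}.
\end{Rem}

\end{document}
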